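\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\SO}{SO}

\title{Every rectangle is $2$-Ramsey in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{egmrss}, Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus show that any $2$-coloring of a Euclidean space of high enough dimension contains a monochromatic congruent copy of a given rectangle. Since 1996, dimension $5$ has been known to suffice in general, and dimension $4$ for the square. We prove that dimension $4$ suffices for every rectangle. In fact, one of the two colors contains all rectangles at once, as does any subset of $\R^4$ of density greater than $\frac{89}{180}$. No measurability is assumed. For the golden rectangle, we lower the dimension to $3$.
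\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let $K$ be a finite set of points in a Euclidean space. A \emph{copy} of $K$ in $\R^n$ is a subset congruent to $K$; rescaling is not allowed. We say that $K$ is \emph{$r$-Ramsey in $\R^n$} if, however $\R^n$ is partitioned into $r$ color classes, some class contains a copy of $K$. The classes may be completely arbitrary sets.

The study of this property began with Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}, whose basic positive result is the following.

\begin{thm}[\cite{egmrss}]
\label{thm:bricks}
Let $K$ be the vertex set of a rectangular box, and let $r \ge 2$. Then $K$ is $r$-Ramsey in $\R^n$ for all sufficiently large $n$.
\end{thm}

All colorings below use two colors, red and blue. We will need the following notions.

\subsubsection{Rectangles}

For $a,b>0$, an \emph{$a \times b$ rectangle} is a set
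$$\{x,\ x+u,\ x+v,\ x+u+v\}, \qquad |u| = a, \quad |v| = b, \quad u \cdot v = 0.$$
Let $\Rect(a,b)$ be the least $n$ for which this set is $2$-Ramsey in $\R^n$. It is finite by Theorem~\ref{thm:bricks}, and depends only on the ratio $b/a$. We write $\Rect$ for the supremum of $\Rect(a,b)$ over all $a$ and $b$.

\subsubsection{Means and densities}

A \emph{mean} on an abelian group $G$ is a linear functional $M$, defined on all bounded functions $f : G \to \R$, such that
\begin{enumerate}
\item $\inf f \le M(f) \le \sup f$, and
\item for each $t \in G$, the functions $f$ and $x \mapsto f(x+t)$ have the same mean.
\end{enumerate}
Every abelian group has a mean; the classical proof is recalled in Appendix~\ref{app:means}. By linearity and (1), a pointwise inequality between two functions passes to their means.

Once $M$ is fixed, the \emph{density} of a set $A \subseteq G$ is $M(A) := M(\one_A)$. Every set has a density, and the densities of a set and its complement add up to $1$.

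\subsection{Previous results on $\Rect$}

It is shown in \cite{egmrss} that $3 \le \Rect(1,1) \le 6$. The product argument behind Theorem~\ref{thm:bricks}, applied to an equilateral triangle and a regular simplex with seven vertices, gives $\Rect \le 8$.

Both upper bounds were lowered in 1996. Cantwell \cite{cantwell} proved that $\Rect(1,1) \le 4$, and T\'oth \cite{toth} proved that $\Rect \le 5$. This left open whether four dimensions are enough for an arbitrary rectangle, and to our knowledge T\'oth's bound has not been improved since. For recent work on squares in $\R^3$, see Hoff, Hu, and Liu \cite{hhl}.

Our proof passes through the density of sets in $\R^3$ that avoid a distance. For measurable sets, this density is known to be below $\frac16$ \cite{ov}. Davies \cite{davies} and Koshelev, Kupavskii, and Voronov \cite{kkv} have recently carried obstructions from measurable colorings over to arbitrary ones. We do not use these results: the weaker bound $\frac7{36}$ is enough for us, and we prove it directly for arbitrary sets.

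\subsection{New results}

Our main result settles the four-dimensional question, with a color that does not depend on the rectangle.

\begin{thm}
\label{thm:main}
In every $2$-coloring of $\R^4$, one of the color classes contains an $a \times b$ rectangle for all $a, b > 0$. In particular, $\Rect \le 4$.
\end{thm}

Since one of two colors has density at least $\frac12 > \frac{89}{180}$, this is a consequence of the following density statement.

\begin{thm}
\label{thm:density}
Let $M$ be a mean on $\R^4$, and let $A \subseteq \R^4$ satisfy $M(A) > \frac{89}{180}$. Then $A$ contains an $a \times b$ rectangle for all $a, b>0$.
\end{thm}

Thus $\Rect$ is either $3$ or $4$. We do not determine which. However, the same method reaches dimension $3$ for one particular shape.

\begin{thm}
\label{thm:golden}
Let $\varphi = \frac{1+\sqrt5}{2}$. Then $\Rect(1,\varphi) \le 3$.
\end{thm}

The proofs average inequalities coming from small configurations. The obstacle is that an arbitrary function on the sphere cannot be averaged in a rotation-invariant way, because of the Banach--Tarski paradox. Lemma~\ref{lem:exchange} shows that, to compare one lower bound with one upper bound, rotations about a single axis are all that is needed.

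\section{Bounds on $\Rect$}

\subsection{Setup}

Let $S^2$ be the set of unit vectors in $\R^3$, and $\SO(3)$ the group of rotations. Lists of vectors are allowed to contain repetitions.

\begin{lem}
\label{lem:exchange}
Let $g : S^2 \to [0,1]$ be any function, and let $u_1, \dots, u_k$ and $w_1, \dots, w_\ell$ be two lists of unit vectors. Suppose that
$$\frac1k \sum_{i=1}^k g(\rho u_i) \ge \alpha \qquad\text{and}\qquad \frac1\ell \sum_{j=1}^\ell g(\rho w_j) \le \beta$$
for every $\rho \in \SO(3)$. Then $\alpha \le \beta$.
\end{lem}

\begin{proof}
Fix $e \in S^2$, and let $R_\theta$ be the rotation about $e$ through the angle $\theta$. Choose a mean $L$ on the abelian group $\R/2\pi\mathbb{Z}$.

For $v \in S^2$, consider the $L$-mean of the function $\theta \mapsto g(R_\theta v)$. If $v' \in S^2$ and $v' \cdot e = v \cdot e$, then $v' = R_\psi v$ for some $\psi$, so the functions obtained from $v$ and $v'$ are translates of each other. The mean therefore depends only on $v \cdot e$; call it $h(v \cdot e)$.

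Fix $j$, and choose a rotation $\rho$ with $\rho w_j = e$. Then $\rho u_i \cdot e = u_i \cdot w_j$ for all $i$. Apply the first hypothesis to the rotation $R_\theta \rho$, and take the mean over $\theta$. We obtain
$$\frac1k \sum_{i=1}^k h(u_i \cdot w_j) \ge \alpha \qquad \text{for each } j.$$
Next, fix $i$, and choose a rotation $\rho$ with $\rho u_i = e$. In the same way, the second hypothesis gives
$$\frac1\ell \sum_{j=1}^\ell h(u_i \cdot w_j) \le \beta \qquad \text{for each } i.$$
The average of all $k\ell$ numbers $h(u_i \cdot w_j)$ is therefore at least $\alpha$ and at most $\beta$.
\end{proof}

One of our lists will be a spherical version of the Moser spindle \cite{moser}. Call two unit vectors \emph{adjacent} if their inner product is $\frac34$.

\begin{lem}
\label{lem:spindle}
There are unit vectors $w_1, \dots, w_7 \in S^2$ such that, among any three terms of this list, some two are adjacent.
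\end{lem}

\begin{proof}
The $3 \times 3$ matrix with $1$ on the diagonal and $\frac34$ elsewhere is positive definite, so there are pairwise adjacent vectors $p, q, r \in S^2$. Put $s = \frac67(q+r) - p$. From $|q+r|^2 = \frac72$ and $(q+r)\cdot p = \frac32$, we compute
$$|s|^2 = 1, \qquad s \cdot q = s \cdot r = \tfrac34, \qquad s \cdot p = \tfrac27.$$
Let $q', r', s'$ be the images of $q, r, s$ under a rotation about $p$ through an angle with cosine $\frac{131}{180}$. Then
$$s \cdot s' = \frac{4}{49} + \frac{45}{49}\cdot\frac{131}{180} = \frac34.$$
So $s$ and $s'$ are adjacent, and each of the triples $pqr$, $qrs$, $pq'r'$, $q'r's'$ is pairwise adjacent.

Take the list $p, q, r, s, q', r', s'$, and select some of its terms, no two adjacent. If $p$ is selected, then $q, r, q', r'$ are not, and at most one of $s, s'$ is. If $p$ is not selected, then at most one term comes from each of $qrs$ and $q'r's'$. Either way, at most two terms are selected.
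\end{proof}

\subsection{The lower bound}

For completeness, we recall from \cite{egmrss} why $\Rect \ge 3$. Color the point $(x,y) \in \R^2$ by the parity of $\lfloor y \rfloor$. In increasing order, the heights of the vertices of a unit square are
$$y,\quad y+s,\quad y+c,\quad y+s+c,$$
where $0 \le s \le c$ and $s^2+c^2=1$. Since $s + c \ge 1$, their integer parts are not all equal. Since consecutive heights differ by at most $1$, two of the integer parts differ by exactly $1$. Hence no unit square is monochromatic.

\subsection{Sets avoiding a distance}

The two inequalities in the next proof are of kinds familiar from the study of measurable distance-avoiding sets. The first is an inclusion--exclusion bound, and the second comes from a subgraph with small independence number; see Sz\'ekely \cite{szekely} and Keleti, Matolcsi, de Oliveira Filho, and Ruzsa \cite{kmor}. In the plane, Matolcsi, Ruzsa, Varga, and Zs\'amboki \cite{mrvz} dispense with measurability in such arguments by using the amenability of the isometry group. That group is not amenable in three dimensions, and we use Lemma~\ref{lem:exchange} instead.

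\begin{lem}
\label{lem:avoid}
Let $M$ be a mean on $\R^n$, let $V$ be a three-dimensional subspace of $\R^n$, and let $b>0$. Suppose that no two points of a set $I \subseteq \R^n$ differ by a vector of $V$ of length $b$. Then $M(I) \le \frac7{36}$.
\end{lem}

\begin{proof}
Identify the unit sphere of $V$ with $S^2$. Let $\delta = M(I)$, and for $u \in S^2$ define
$$g(u) = M\bigl(\{x : x \in I \text{ and } x + \sqrt2\, b u \in I\}\bigr).$$

First, let $u_1, u_2, u_3$ be any orthonormal basis of $V$. For $x \in \R^n$, put $x_i^{\pm} = x \pm \frac{b}{\sqrt2}u_i$. These six points form a regular octahedron whose edges are parallel to $V$ and have length $b$. Therefore $I$ meets at most one of the three pairs $\{x_i^-, x_i^+\}$, which is to say that
$$\sum_{i=1}^3 \Bigl(\one_I(x_i^-) + \one_I(x_i^+) - \one_I(x_i^-)\one_I(x_i^+)\Bigr) \le 1.$$
Take the mean over $x$. By translation invariance, the $i$-th summand has mean $2\delta - g(u_i)$, so
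\begin{equation}
\label{eq:octahedron}
\frac13 \sum_{i=1}^3 g(u_i) \ge 2\delta - \frac13.
\end{equation}

Second, let $w_1, \dots, w_7$ be any rotation of the list in Lemma~\ref{lem:spindle}. If $w_i$ and $w_j$ are adjacent, then $\sqrt2\, b(w_i - w_j)$ is a vector of $V$ of length $b$. So at most two indices $j$ satisfy $x + \sqrt2\, b w_j \in I$, and
$$\sum_{j=1}^7 \one_I(x)\, \one_I(x + \sqrt2\, b w_j) \le 2 \cdot \one_I(x).$$
Taking the mean over $x$ again, we get
\begin{equation}
\label{eq:spindle}
\frac17 \sum_{j=1}^7 g(w_j) \le \frac{2\delta}{7}.
\end{equation}

Both \eqref{eq:octahedron} and \eqref{eq:spindle} hold for all rotations of their lists. By Lemma~\ref{lem:exchange}, $2\delta - \frac13 \le \frac{2\delta}{7}$, or equivalently $\delta \le \frac{7}{36}$.
\end{proof}

\subsection{The upper bound}

We first find a direction in which $A$ contains many pairs at distance $a$. As in the product argument of \cite{egmrss}, we then treat each such pair as a single point.

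\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $a, b>0$, and let $s_1, \dots, s_5 \in \R^4$ be the vertices of a regular simplex with edges of length $a$. For $x \in \R^4$, let $X(x)$ be the number of indices $i$ with $x + s_i \in A$. Because $X$ takes integer values, $(X-2)(X-3) \ge 0$. Consequently,
$$\sum_{1 \le i<j \le 5} \one_A(x+s_i)\,\one_A(x+s_j) = \binom{X(x)}{2} \ge 2X(x) - 3.$$
The right-hand side has mean $10M(A) - 3$. So one of the ten terms on the left, say the one indexed by $i<j$, has mean at least $M(A) - \frac3{10}$.

Put $u = s_j - s_i$, so that $|u| = a$, and let
$$I = \{x \in \R^4 : x \in A \text{ and } x+u \in A\}.$$
By translation invariance,
$$M(I) \ge M(A) - \frac3{10} > \frac{89}{180} - \frac{54}{180} = \frac7{36}.$$
Now apply Lemma~\ref{lem:avoid} to the three-dimensional subspace $V = u^\perp$. There must be points $x, x+v \in I$ with $u \cdot v = 0$ and $|v| = b$. Then $x$, $x+u$, $x+v$, and $x+u+v$ all lie in $A$, and they form an $a\times b$ rectangle.
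\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any mean on $\R^4$. The two color classes have densities adding up to $1$, so Theorem~\ref{thm:density} applies to at least one of them.
\end{proof}

\section{Monochromatic golden rectangles}

In three dimensions, we count diagonals rather than sides. Fix a $2$-coloring of $\R^3$ and a mean $M$ on $\R^3$. For $u \in S^2$, let
$$g(u) = M\bigl(\{x : x \text{ and } x+u \text{ have the same color}\}\bigr).$$
A \emph{golden rectangle} is one whose sides are in the ratio $\varphi$. After rescaling, it is enough to find a monochromatic golden rectangle with diagonal $1$.

We use one further result from \cite{egmrss}: \emph{the equilateral triangle of side $1$ is $2$-Ramsey in $\R^3$.}

\begin{lem}
\label{lem:triangles}
There are unit vectors $u_1, \dots, u_k$ and a number $\alpha > \frac13$ such that $\frac1k \sum_{i=1}^k g(\rho u_i) \ge \alpha$ for every $\rho \in \SO(3)$.
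\end{lem}

\begin{proof}
By the result just quoted and the compactness of the space of $2$-colorings, there is a finite family $T_1, \dots, T_N$ of unit equilateral triangles in $\R^3$ such that every $2$-coloring makes one of them monochromatic. For each $x \in \R^3$ and $\rho \in \SO(3)$, the family $x + \rho T_1, \dots, x + \rho T_N$ has the same property.

Call a side monochromatic if its two endpoints have the same color. Every triangle has at least one monochromatic side, and a monochromatic triangle has three. So at least $N+2$ of the $3N$ sides in the moved family are monochromatic, counting a side once for each triangle it belongs to.

Let $k = 3N$, and let $u_1, \dots, u_k$ be the side vectors of $T_1, \dots, T_N$, oriented arbitrarily. Taking the mean over $x$ gives $\sum_{i} g(\rho u_i) \ge N+2$. We may take $\alpha = \frac{N+2}{3N}$.
\end{proof}

\begin{lem}
\label{lem:icosahedron}
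Suppose that no golden rectangle with diagonal $1$ is monochromatic. Then there are unit vectors $w_1, \dots, w_6$ such that $\frac16\sum_{j=1}^6 g(\rho w_j) \le \frac13$ for every $\rho \in \SO(3)$.
\end{lem}

\begin{proof}
Let $w_1, \dots, w_6$ be the unit vectors in the directions
$$(0, \pm1, \varphi), \qquad (\pm1, \varphi, 0), \qquad (\varphi, 0, \pm1).$$
These are the six axes of a regular icosahedron. Since $\varphi^2 - 1 = \varphi$, for $i \ne j$ we have
$$|w_i \cdot w_j| = \frac{\varphi}{1+\varphi^2} = \frac1{\sqrt5}.$$

Fix $\rho$ and $x$, and consider the six pairs $P_j = \{x - \frac12\rho w_j,\ x + \frac12 \rho w_j\}$. They all have length $1$ and midpoint $x$, so any two of them are the diagonals of a rectangle. The ratio of its longer side to its shorter side is
$$\sqrt{\frac{1 + 1/\sqrt5}{1 - 1/\sqrt5}} = \varphi.$$
It follows that at most one $P_j$ is entirely red, and at most one is entirely blue. Taking the mean over $x$ gives $\sum_j g(\rho w_j) \le 2$.
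\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Suppose that a $2$-coloring of $\R^3$ has no monochromatic golden rectangle with diagonal $1$. By Lemmas~\ref{lem:triangles} and~\ref{lem:icosahedron}, its function $g$ satisfies the hypotheses of Lemma~\ref{lem:exchange} with $\alpha > \frac13$ and $\beta = \frac13$. This contradicts that lemma.
\end{proof}

\appendix

\section{Existence of means}
\label{app:means}

Let $G$ be an abelian group. For a finite set $F = \{t_1, \dots, t_k\} \subseteq G$ and an integer $m \ge 1$, define
$$M_{F,m}(f) = \frac1{m^k} \sum_{0 \le n_1, \dots, n_k < m} f(n_1t_1 + \dots + n_kt_k).$$
This is linear in $f$ and lies between $\inf f$ and $\sup f$. If $f$ is translated by some $t_i \in F$, then the difference of the two sums telescopes in $n_i$, so $M_{F,m}(f)$ changes by at most $\frac2m \sup|f|$.

Order the pairs $(F,m)$ by inclusion of $F$ and size of $m$. The functionals $M_{F,m}$ then form a net in the compact space $\prod_f [\inf f, \sup f]$, where $f$ ranges over the bounded functions on $G$. Any cluster point of this net is linear and invariant under all translations, and is therefore a mean.

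\end{document}
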